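# High-dimensional quantile likelihood ratio test and its Wilks phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantile regression is now routinely fitted with many spline or indicator regressors, and nested fits are compared through the drop in the check loss. The chi-square calibration of this statistic is classical for a fixed number $p$ of parameters. In this paper we determine how fast $p$ may grow with the sample size $n$. We prove a finite-sample Wilks expansion for the unsmoothed statistic, in which the design enters through one eigenvalue. For spline and varying coefficient designs, and hypotheses that restrict a fixed fraction of the parameters, the calibration is valid whenever $p=o(n^{2/3})$. An explicit example shows that this rate cannot be improved. Sub-Gaussian designs attain the same rate up to a logarithmic factor. The errors are independent and identically distributed, with a density that is positive and smooth near the quantile. No moment or shape condition is needed, and the density may be estimated from the residuals.

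## 1. Introduction

Quantile regression is a standard tool when the errors are heavy tailed or the mean is not the feature of interest. Its semiparametric versions are usually fitted by basis expansion, so that the number of parameters increases with the sample size. For a given level $\tau\in(0,1)$, we consider the model

$$
Y_i=Z_i^T\beta+\varepsilon_i,\qquad P(\varepsilon_i<0)=\tau,\qquad i=1,\dots,n,\tag{1.1}
$$

where $Z_i\in\mathbb R^p$ and $p$ may depend on $n$. Model (1.1) covers (i) linear regression with many covariates, (ii) the one-way layout, (iii) regression splines and (iv) spline approximations of varying coefficient models. Our interest is in testing $q$ linear restrictions on $\beta$ by comparing the minimized check losses of two nested fits.

Regression quantiles were introduced in [14]. For fixed $p$, [15] obtained the chi-square limit of the likelihood ratio statistic in median regression, and [16] treated general quantiles. [7] showed that Wilks' phenomenon extends to many nonparametric hypotheses, where the degrees of freedom diverge. For smooth likelihoods, the admissible dimension is well understood. [18] proved a Wilks theorem for exponential families under $p=o(n^{2/3})$, and [9] located the phase transitions of several multivariate tests. Recently, [3] studied the boundary $p^{3/2}/n$ in logistic regression.

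Much less is known for the check loss. [24], [11] and [1] derived Bahadur representations in increasing dimension, and [10] improved the growth conditions by smoothing the loss. [20] developed finite-sample Wilks bounds by quadratic bracketing, with median regression as an example; see also [21, 8]. [13] studied spline-based tests in varying coefficient quantile models. [12] analyzed Wald and rank score tests under a cubic growth condition on the selected dimension. The work closest in spirit to ours is [17]. It treats a kernel-based specification test, and goes beyond the Bahadur expansion by computing moments of local sample quantiles. We know of no result for the unsmoothed likelihood ratio statistic, in a general design, that allows $p$ to be as large as $n^{1/2}$.

The difficulty can be seen from orders of magnitude. With $q\asymp p$, the statistic has standard deviation of order $p^{1/2}$. In a balanced design, the Bahadur remainder has squared length of order $p(p/n)^{1/2}$. Multiplying the remainder by the linear term leads to the condition $p^3=o(n)$. Even an argument that pays only for the squared remainder needs $p^2=o(n)$. To go further, one must show that these terms cancel.

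We show that they cancel in expectation, up to an error of order $p^2/n$ for spline designs. Given the interpolated observations and the residual signs, the estimator is distributed as the flat-prior posterior of a smooth binary regression. The optimality conditions force the score of this regression to be small at the true parameter, and integration by parts then gives the cancellation. This conditional law is implicit in the finite-sample density of [14], which [19] used for higher order approximations in fixed dimension. We combine it with leave-one-out identities, as in [6], and with a synchronous coupling of Langevin diffusions, as in [25].

Sect. 2 describes the test and gives the Wilks expansion and the chi-square limit. Sect. 3 deals with the unknown density. Sect. 4 shows that the dimension condition is sharp, and Sect. 5 evaluates it for three classes of designs. Sect. 6 discusses the limits of the results. The conditions and all proofs are in the Appendix.

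## 2. Quantile Likelihood Ratio Test in Growing Dimensions

### 2.1. Testing procedures

Let $Z$ be the $n\times p$ design matrix, of rank $p$. Write $\rho_\tau(u)=u\{\tau-1(u<0)\}$ and $\mathcal L(\beta')=\sum_i\rho_\tau(Y_i-Z_i^T\beta')$. Let $f_0$ be the error density at zero, and put $\omega=\tau(1-\tau)$. We test $H_0:\beta\in\Theta_0$, where $\Theta_0\subset\mathbb R^p$ is a linear subspace of codimension $q\ge1$. The statistic is

$$
T_n=\frac{2f_0}{\omega}\Big\{\min_{\Theta_0}\mathcal L-\min_{\mathbb R^p}\mathcal L\Big\},\tag{2.1}
$$

and the test rejects when $T_n$ exceeds an upper quantile of $\chi^2_q$.

Let $H=Z(Z^TZ)^{-1}Z^T$ and $h_i=H_{ii}$. A set $S$ of $p$ indices is called a *basis* if the vectors $Z_i$, $i\in S$, are linearly independent. The design enters our results through

$$
\lambda=\max_{S\text{ a basis}}\|H_{SS}\|,\tag{2.2}
$$

where $\|\cdot\|$ is the operator norm. Clearly $p/n\le\max_ih_i\le\lambda\le\min(1,\,p\max_ih_i)$. We will see in Sect. 5 that $\lambda\asymp p/n$ for spline designs.

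### 2.2. Theoretical properties

Let $\psi$ be the vector with entries $\psi_i=\tau-1(\varepsilon_i<0)$, and define

$$
W=\frac{2f_0}{\omega}\Big\{\mathcal L(\beta)-\min_{\mathbb R^p}\mathcal L\Big\},\qquad Q=\frac{\psi^TH\psi}{\omega}.
$$

The law of $Q$ depends only on $\tau$ and the design. We first give the Wilks expansion.

**Theorem 2.1.** *Under condition (C1) in the Appendix, there are constants $c,C>0$, depending only on $\tau$ and the error distribution, with the following property. If $n\ge2$, $p\lambda^2\le c$ and $\lambda\log n\le c$, then there is an event $\mathcal E$ with $P(\mathcal E^c)\le Cn^{-2}$ such that*

$$
E\big(|W-Q|\,1_{\mathcal E}\big)\le C\big(p\lambda+p^{1/2}\lambda^{1/4}\big).\tag{2.3}
$$

The first term in (2.3) comes from the mean of $W-Q$, and the second from its standard deviation. The next theorem gives the null distribution.

**Theorem 2.2.** *Suppose that (C1) and $H_0$ hold, and that*

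$$
\lambda\log n\to0,\qquad p\lambda=o(q^{1/2}),\qquad p^2\lambda=o(q^2).\tag{2.4}
$$

*Then $\sup_x|P(T_n\le x)-P(\chi_q^2\le x)|\to0$.*

**Remark 2.1.** If $q/p$ is bounded away from zero, then (2.4) reduces to $\lambda\log n\to0$ and $p\lambda^2\to0$. When $\lambda\asymp p/n$, this is exactly $p=o(n^{2/3})$.

**Remark 2.2.** Local power follows at once for a simple null hypothesis. Let $\Theta_0=\{0\}$, $p\to\infty$ and $m=Z\beta$, with $\sum_i m_i^2/\sqrt{2p}\to\kappa<\infty$. Then

$$
T_n=W+\frac{2f_0}{\omega}\sum_i\{\rho_\tau(\varepsilon_i+m_i)-\rho_\tau(\varepsilon_i)\}.
$$

Under (2.4), $\max_im_i^2\le\lambda\sum_im_i^2\to0$. The sum therefore has mean $\{f_0/2+o(1)\}\sum_im_i^2$, and its variance is at most $\sum_im_i^2=o(p)$. Hence $(T_n-p)/\sqrt{2p}\to N(f_0^2\kappa/\omega,1)$ in distribution.

## 3. Estimation of the Density at the Quantile

So far $f_0$ has been treated as known. Since $T_n$ is of order $q$, a consistent estimator is not enough: the error must be $o_p(q^{-1/2})$. Let $\hat\beta$ minimize $\mathcal L$, with ties broken as in the Appendix, and set

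$$
\hat f_0=\frac1{2n\delta_n}\sum_{i=1}^n1\big(0<|Y_i-Z_i^T\hat\beta|\le\delta_n\big).
$$

The interpolated observations are not counted.

**Theorem 3.1.** *Under conditions (C1)–(C3), $\hat f_0-f_0=O_p(n^{-2/5}+\lambda)$. Theorem 2.2 remains true when $f_0$ is replaced by $\hat f_0$ in (2.1).*

**Remark 3.1.** The estimator uses the same data as the test, and it needs no further restriction on the dimension.

## 4. Sharpness of the Dimension Condition

Consider a one-way layout with $p$ groups of size $k$. This is a spline design of order one, with $n=pk$, $\lambda=1/k$ and $p\lambda^2=p^3/n^2$.

**Theorem 4.1.** *In this layout, let $\tau=1/2$, let $\Theta_0=\{0\}$, and let the errors be uniform on $[-1/2,1/2]$. Suppose that $k$ is even and $p,k\to\infty$. Then, under $H_0$,*

$$
\frac{T_n-p}{\sqrt{2p}}+\frac{\sqrt{p/2}}{k+1}\ \longrightarrow\ N(0,1)
$$

*in distribution. Consequently, the conclusion of Theorem 2.2 holds if and only if $p=o(n^{2/3})$.*

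**Remark 4.1.** The proof shows that $E(W-Q)=-p/(k+1)$. Thus the term $p\lambda$ in (2.3) has the correct order.

## 5. Illustration with three designs

For random designs, we take the errors to be independent of the design and apply the theorems conditionally.

**Proposition 5.1.**

*(i) Let $Z_i=B(U_i)\otimes V_i$. Here $B$ is a B-spline basis of fixed order, normalized to sum to one, and $V_i$ is a bounded vector of fixed dimension. If the least eigenvalue of $Z^TZ$ is at least a constant times $n/p$, then $\lambda=O(p/n)$.*

*(ii) Let the $Z_i$ be independent and isotropic, with uniformly bounded sub-Gaussian norms, and let $p=o(n)$. Then $\lambda=O_p\{p\log(en/p)/n\}$.*

In the following examples, $q/p$ is bounded away from zero.

**Example 1.** In the varying coefficient model with $\tau$th quantile $\sum_lm_l(U)V_l$, consider the hypothesis that all $m_l$ are constant, or that all are linear. With splines of order at least two, both hypotheses are subspaces of the fitted model. The eigenvalue condition in (i) is the usual one for quasi-uniform knots. The test is then valid for $p=o(n^{2/3})$. The customary dimension for testing against alternatives of smoothness $s$ is $p\asymp n^{2/(4s+1)}$; see [7]. This choice is covered for every $s>1/2$, whereas $p^3=o(n)$ would require $s>5/4$.

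**Example 2.** For the sub-Gaussian design in (ii), the test is valid when $p^{3/2}\log n=o(n)$.

**Example 3.** For an arbitrary design with $\max_ih_i=O(p/n)$, the bound $\lambda\le p\max_ih_i$ shows that $p=o(n^{2/5})$ is sufficient.

## 6. Concluding remarks

We have shown that the quantile likelihood ratio test has the same dimension threshold, $n^{2/3}$, as its counterparts for smooth likelihoods, although its Bahadur remainder is much larger. Three limitations should be noted.

First, sharpness is established for $q\asymp p$. For fixed $q$, condition (2.4) requires $p^2\lambda\to0$, which we do not claim to be necessary. Second, $\lambda$ is a maximum over all bases, and it can be much larger than $p/n$ for additive spline designs with several components. Third, the errors are identically distributed and the null model is correctly specified. Heteroscedastic errors, and null models with approximation bias, are not covered.

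## Appendix: Conditions and proofs of lemmas and theorems

We use the following conditions.

**(C1)** The design is nonrandom and has rank $p$. The errors are independent with a common distribution function $F$, which does not depend on $n$, and $F(0)=\tau$. In a neighborhood of zero, $F$ has a twice continuously differentiable density $f$, with $f_0=f(0)>0$.

**(C2)** The growth conditions (2.4) hold.

**(C3)** The column space of $Z$ contains the constant vector, and $\delta_n\asymp n^{-1/5}$.

**Notation.** Write $|\cdot|$ for the Euclidean norm and $\|\cdot\|_k$ for the $\ell_k$ norm of a vector. Let $X=Z(Z^TZ)^{-1/2}$, with rows $x_i^T$, so that $X^TX=\mathrm{Id}$ and $H=XX^T$. For any $a\in\mathbb R^n$, $b\in\mathbb R^p$ and basis $S$,

$$
|X^Ta|\le|a|,\qquad\|Xb\|_\infty\le\lambda^{1/2}|b|,\qquad\|X_S\|^2\le\lambda,\qquad\sum_ih_i^2\le p\lambda.\tag{A.1}
$$

Put $L(b)=\sum_i\rho_\tau(\varepsilon_i-x_i^Tb)$. Among the minimizers of a convex function of $b$, we always select the lexicographically largest. Let $\hat b$ be this minimizer of $L$, and put

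$$
\mu=X\hat b=Z(\hat\beta-\beta),\qquad G=L(0)-L(\hat b),\qquad W=2f_0G/\omega.
$$

By convexity, two convex functions that differ by a constant near the selected minimizer of one of them have the same selected minimizer.

Until the end of the proof of Theorem 2.1, we assume $p\lambda^2\le c$ and $\lambda\log n\le c$. An event is *negligible* if, for any prescribed $\ell$, its probability is at most $Cn^{-\ell}$ once $c$ is small enough. Only finitely many values of $\ell$ are used. The variables that we integrate over negligible events have moments of each fixed order bounded by a power of $n$. By the Cauchy–Schwarz inequality, these integrals are smaller than any prescribed negative power of $n$. Since $\lambda\ge1/n$, they can be absorbed into our bounds.

We need four standard tools.

- **(T1)** If $g$ is standard normal and $\phi\ge0$ is $K_0$-Lipschitz, then $\|\phi(g)\|_{L^k}\le E\phi(g)+CK_0\sqrt k$ [2].
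- **(T2)** If the $\xi_i$ are independent and centered with $|\xi_i|\le1$, then $P(\|\sum_i\xi_ix_ix_i^T\|>u)\le2p\exp(-u^2/(4\lambda))$ for $0<u\le1$. This follows from the matrix Bernstein inequality [22].
- **(T3)** Let the $V_i$ be independent, with independent copies $V_i'$. For vector-valued kernels $\phi_{ij}$ and $k\ge1$, the $L^k$ norm of $\sum_{i\ne j}\phi_{ij}(V_i,V_j)$ is at most a universal constant times that of $\sum_{i\ne j}\phi_{ij}(V_i,V_j')$ [5, Theorem 3.1.1].
- **(T4)** For a function of independent variables, $\operatorname{Var}\le\sum_iE\operatorname{Var}_i$, where $\operatorname{Var}_i$ is the variance given all variables except the $i$th (the Efron–Stein inequality [2]).

Call a distribution function $K$ *regular* if its logit $\gamma=\log\{K/(1-K)\}$ belongs to $C^3(\mathbb R)$, satisfies $\inf\gamma'>0$, and is affine on two half-lines that cover the complement of a compact interval. For $y\in\{0,1\}$, set $u_y=-\log\{K^y(1-K)^{1-y}\}$. Then

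$$
u_y'=(K-y)\gamma',\qquad u_y''=K(1-K)\gamma'^2+(K-y)\gamma''.\tag{A.2}
$$

The first three derivatives of $u_y$ and the first two derivatives of $\log K'$ are bounded, and $K'$ has exponential tails. If $F$ is regular, then $L(\hat b)\le L(0)$ gives $|\hat b|\le\|\mu\|_1\le C\sum_i|\varepsilon_i|$. This supplies the polynomial moment bounds mentioned above.

**Lemma 1.** *Let $\varepsilon_i'$, $i\in\mathcal I\subset\{1,\dots,n\}$, be independent with a regular law $K$, and let $\sigma=K(0)$. Fix $t\in\mathbb R^p$ such that*

$$
L_1(b)=\sum_{i\in\mathcal I}\rho_\sigma(\varepsilon_i'-x_i^Tb)-t^Tb
$$

*is coercive, and let $\hat b_1$ be its selected minimizer. Put $S=\{i\in\mathcal I:\varepsilon_i'=x_i^T\hat b_1\}$ and $y_i=1(\varepsilon_i'<x_i^T\hat b_1)$. Almost surely $S$ is a basis, and the following statements hold.*

*(i) There are $a_i\in[-1,1]$, determined by $(S,y)$, such that*

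$$
\sum_{i\in\mathcal I\setminus S}(\sigma-y_i)x_i+t=-\sum_{i\in S}a_ix_i.
$$

*(ii) Given $(S,y)$, the vector $\hat b_1$ has density proportional to $e^{-\mathcal U}$, where*

$$
\nabla\mathcal U(b)=\sum_{i\in\mathcal I}\{u_{y_i}'(x_i^Tb)-u_{y_i}'(0)\}x_i-\gamma'(0)t+v(b),\qquad\sup_b|v(b)|\le C\sqrt{p\lambda}.\tag{A.3}
$$

*(iii) Given $(S,y,\hat b_1)$, the errors outside $S$ are independent. Each has the law $K$ conditioned on the side of $x_i^T\hat b_1$ specified by $y_i$.*

*Proof.* The selected minimizer is a vertex, and by continuity of $K$ it almost surely interpolates exactly $p$ observations. Replace $t$ by $t+e(\theta)$, where $e(\theta)=(\theta,\theta^2,\dots,\theta^p)^T$. For a pair $(S,y)$, the subgradient condition requires that the solution $a$ of the equation in (i), with this new $t$, belong to $[\sigma-1,\sigma]^p$. This condition does not involve the errors.

Each coordinate of $a$ is a nonconstant polynomial in $\theta$, and there are finitely many pairs. Hence, for all small $\theta>0$, the same pairs satisfy the condition, and they satisfy it strictly. Call these pairs admissible. The perturbed minimizer is then almost surely unique and equals $\hat b_1$. Letting $\theta\to0$ gives (i).

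Up to a null set, an admissible pair occurs exactly when $b=X_S^{-1}\varepsilon_S'$ satisfies $1(\varepsilon_i'<x_i^Tb)=y_i$ for all $i\in\mathcal I\setminus S$. This proves (iii). It also shows that the joint density of $(S,y,\hat b_1)$ is

$$
|\det X_S|\prod_{i\in S}K'(x_i^Tb)\prod_{i\in\mathcal I\setminus S}\exp\{-u_{y_i}(x_i^Tb)\}.
$$

Since $y_i=0$ on $S$, we may take

$$
\mathcal U(b)=\sum_{i\in\mathcal I}u_{y_i}(x_i^Tb)-\sum_{i\in S}(u_0+\log K')(x_i^Tb).
$$

By (A.1), the gradient of the second sum has norm at most $C\sqrt{p\lambda}$. By (A.2) and (i),

$$
\sum_{i\in\mathcal I}u'_{y_i}(0)x_i=\gamma'(0)\Big\{-t+\sum_{i\in S}(\sigma-a_i)x_i\Big\},
$$

and the last sum also has norm at most $C\sqrt{p\lambda}$. This gives (A.3). $\square$

**Lemma 2.** *Let $F$ be regular, and fix a sufficiently small $\eta>0$. Then $\{\|\mu\|_\infty>\eta/2\}$ is negligible. Moreover, for every $z\in\mathbb R^p$,*

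$$
E|\hat b|^2\le Cp,\qquad E\|\mu\|_4^4\le Cp\lambda,\qquad E(z^T\hat b)^2\le C|z|^2(1+p\lambda).
$$

*Proof.* The conditional density in Lemma 1 need not be log-concave. We therefore first condition on part of the sample.

*Step 1: splitting the error law.* Let $w=\min(\tau,1-\tau)/2$, and let $\sigma\in(0,1)$ solve

$$
\frac{1-2\sigma}{\sigma(1-\sigma)}=\frac{wf'(0)}{f_0^2}.
$$

Near zero, the logit of $\sigma+\{F(x)-\tau\}/w$ is an affine function plus a $C^3$ remainder. By the choice of $\sigma$, the remainder and its first two derivatives vanish at zero. Multiply the remainder by $\chi(x/\eta)$, where $\chi$ is smooth, equals one on $[-1,1]$ and vanishes outside $[-2,2]$.

The result is the logit $\gamma$ of a regular law $K$ with $K(0)=\sigma$ and $wK'=f$ on $[-\eta,\eta]$. Also $\gamma''(0)=0$, $|\gamma''|\le C_0\eta$ with $C_0$ independent of $\eta$, and $\gamma''=0$ outside $[-2\eta,2\eta]$. For small $\eta$, (A.2) shows that $u_0$ and $u_1$ are convex and that

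$$
u_0''(0)=u_1''(0)=\alpha:=\sigma(1-\sigma)\gamma'(0)^2,\qquad u_y''\ge\alpha/2\ \text{ on }[-\eta,\eta].
$$

Generate the errors independently as follows. Let $I_i$ be Bernoulli with mean $w$, and put $\mathcal I=\{i:I_i=1\}$.

- For $i\in\mathcal I$, draw $\varepsilon_i'$ from $K$. Set $\varepsilon_i=\varepsilon_i'$ if $|\varepsilon_i'|\le\eta$, and otherwise keep only its sign.
- For $i\notin\mathcal I$, draw a sign that is negative with probability $(\tau-w\sigma)/(1-w)$.
- When only a sign has been assigned, draw $\varepsilon_i$ from $F$ conditioned on $(-\infty,-\eta)$ or $(\eta,\infty)$, according to that sign.

Then $\varepsilon_i$ has law $F$. On $\{b:\|Xb\|_\infty\le\eta\}$, the function $L$ differs by a constant from the function $L_1$ of Lemma 1, with

$$
t=X^T\xi,\qquad\xi_i=I_i(\tau-\sigma)+(1-I_i)\psi_i.
$$

The pairs $(I_i,\xi_i)$ are independent and bounded, and $E\xi_i=0$. Given these pairs, the $\varepsilon_i'$ are independent with law $K$.

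*Step 2: a reference vector.* Let $g\in\mathbb R^n$ be standard normal and independent of the pairs. Define

$$
\nu=\frac{\gamma'(0)}{\alpha w}\xi+\frac g{\sqrt{\alpha w}},\qquad\zeta=X^T\nu,\qquad M=\sum_i(I_i-w)x_ix_i^T,
$$

$$
R=C_1\big\{\sqrt{p\lambda}+|M\zeta|+\|X\zeta\|_4^2\big\},
$$

where $C_1$ is fixed in Step 3. We claim that

$$
\|R\|_{L^4}\le C\sqrt{p\lambda},\qquad\|R\|_{L^k}\le C\big(\sqrt{p\lambda}+k\sqrt\lambda\big)\quad(k\ge\log n).\tag{A.4}
$$

A bounded centered variable is dominated in the convex order by a centered normal variable. For convex functionals, we may therefore replace $\nu$, or $(I_i-w)_i$, by a constant multiple of a standard normal vector. The map $g\mapsto\|Hg\|_4$ is $\lambda^{1/4}$-Lipschitz and has mean at most $(3p\lambda)^{1/4}$. By (T1), the $L^k$ norms of $\|Hg\|_4^2$ and $\|X\zeta\|_4^2$ are at most $C(\sqrt{p\lambda}+k\sqrt\lambda)$ for every $k\ge1$.

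Next, $M\zeta=\sum_{i,j}(I_i-w)\nu_jH_{ij}x_i$. Its diagonal part has norm at most $(\sum_ih_i^2\nu_i^2)^{1/2}$, whose $L^k$ norm is at most $C(\sqrt{p\lambda}+\lambda\sqrt k)$. Apply (T3) to the off-diagonal part, restore the diagonal at the same cost, and use convex domination in each argument. It remains to bound

$$
N=\Big|\sum_ig_i(Hg')_ix_i\Big|,
$$

where $g'$ is an independent copy of $g$. Given $g'$, the mean of $N$ is at most

$$
s(g')=\Big\{\sum_ih_i(Hg')_i^2\Big\}^{1/2}\le(p\lambda)^{1/4}\|Hg'\|_4,
$$

and its Lipschitz constant in $g$ is at most $\min\{s(g'),\|Hg'\|_\infty\}$. Apply (T1), using the first of these two Lipschitz bounds for $k=4$. For $k\ge\log n$ use the second, whose $L^k$ norm is at most $C\sqrt{k\lambda}$. This proves (A.4). The same bounds hold for $|Mt|$.

Let $\mathcal A$ be the event that $\|M\|\le w/2$ and that $t=\sum_{i\in\mathcal I}c_ix_i$ for some coefficients with $\max_i|c_i|\le\min(\sigma,1-\sigma)/2$. When $\|M\|\le w/2$, we may take $c_i=x_i^T(w\,\mathrm{Id}+M)^{-1}t$, which gives

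$$
\max_i|c_i|\le w^{-1}\|Xt\|_\infty+2w^{-2}\lambda^{1/2}|Mt|.
$$

Each $x_i^Tt$ and each $x_i^T\zeta$ is sub-Gaussian with variance proxy $C\lambda$. By (T2), and by (A.4) with $k=\ell\log n$, the event $\mathcal A^c$ is negligible. On $\mathcal A$, the function $L_1$ is coercive and $|\hat b_1|\le C\sum_{i\in\mathcal I}|\varepsilon_i'|$.

Put $D=\eta/(4\sqrt\lambda)$ and $\kappa=\alpha w/4$. The same estimates show that the complement of

$$
\mathcal G=\mathcal A\cap\{\|X\zeta\|_\infty\le\eta/4,\ R\le\kappa D/4\}
$$

is negligible.

*Step 3: coupling.* Condition on a value of the pairs $(I_i,\xi_i)$ in $\mathcal A$, and on $(S,y)$. Write (A.3) as $\nabla\mathcal U=\nabla U+v$, so that $U$ is convex. With one Brownian motion $\mathbb B$, run

$$
db_s=-\nabla\mathcal U(b_s)\,ds+\sqrt2\,d\mathbb B_s,\qquad d\zeta_s=-\{\alpha w\zeta_s-\gamma'(0)t\}\,ds+\sqrt2\,d\mathbb B_s.
$$

Both drifts are globally Lipschitz. Start each process in its invariant law. These laws are the conditional law of $\hat b_1$ and the law of $\zeta$ given the pairs.

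By Taylor's theorem and (A.1),

$$
|\nabla U(\zeta)-\alpha w\zeta+\gamma'(0)t|+\sup_b|v(b)|\le R
$$

for a suitable $C_1$. On $\mathcal G$, the Hessian of $U$ is at least $\kappa\,\mathrm{Id}$ within distance $D$ of $\zeta$. Together with convexity, this gives

$$
\Delta^T\{\nabla U(\zeta+\Delta)-\nabla U(\zeta)\}\ge\kappa|\Delta|\min(|\Delta|,D)\,1_{\mathcal G}
$$

for every $\Delta$. Hence $\Delta_s=b_s-\zeta_s$ satisfies, for almost every $s$,

$$
\frac d{ds}|\Delta_s|\le R-\kappa\min(|\Delta_s|,D)\,1_{\mathcal G},
$$

with $R$ and $\mathcal G$ evaluated at $\zeta_s$.

Take $s$ uniform on $[0,s_0]$ and average over the finitely many conditioning values. This gives a coupling of $\hat b_1$ and $\zeta$ on $\mathcal A$. With $\Delta=\hat b_1-\zeta$, every nonnegative nondecreasing $C^1$ function $\phi$ of polynomial growth satisfies

$$
E\big[\phi'(|\Delta|)\{\kappa\min(|\Delta|,D)1_{\mathcal G}-R\};\mathcal A\big]\le s_0^{-1}E[\phi(|\Delta_0|);\mathcal A].\tag{A.5}
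$$

For the two functions used below, choose $s_0$ so large that the right side is at most $n^{-\ell}$. The contribution of $\mathcal A\setminus\mathcal G$ to the left side is negligible.

First take $\phi'(x)=(x-D/2)_+$. On $\mathcal G\cap\{|\Delta|>D/2\}$, the expression in braces is at least $\kappa D/4$. Since $D\ge\eta/4$, the event $\mathcal G\cap\{|\Delta|>D\}$ is negligible.

Next take $\phi'(x)=x^3$, and put $\mathcal G'=\mathcal G\cap\{|\Delta|\le D\}$. The integrand is nonnegative on $\mathcal G\setminus\mathcal G'$. Young's inequality and (A.4) therefore give

$$
E(|\Delta|^4;\mathcal G')\le C(p\lambda)^2.
$$

On $\mathcal G'$ we have $\|X\hat b_1\|_\infty\le\eta/2$, so that $\hat b=\hat b_1=\zeta+\Delta$. The moment bounds now follow from those of $\zeta$, together with $\|X\Delta\|_4^4\le\lambda|\Delta|^4$ and $p\lambda^2\le c$. $\square$

From now on, $(S,y,a)$ refers to the full problem, with $\mathcal I=\{1,\dots,n\}$, $K=F$ and $t=0$.

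**Lemma 3.** *If $F$ is regular, then*

$$
E\big|E(\hat b\mid S,y)\big|^2\le Cp\lambda,\qquad\Big|E\sum_i\mu_i^3\Big|\le Cp\lambda.
$$

*Proof.* Let $\gamma$ now be the logit of $F$. By (A.2), (A.3) and Taylor's theorem,

$$
\nabla\mathcal U(b)=Jb+r(b),\qquad|r(b)|\le C\big(\sqrt{p\lambda}+\|Xb\|_4^2\big),
$$

where

$$
J=\omega\gamma'(0)^2\,\mathrm{Id}+\gamma''(0)\sum_i(\tau-y_i)x_ix_i^T.
$$

Let $\mathcal B$ be the event $\{J\succeq\omega\gamma'(0)^2\,\mathrm{Id}/2\}$, which is determined by $(S,y)$. If $\|\mu\|_\infty\le\eta$, then $\tau-y_i=\psi_i$ unless $|\varepsilon_i|\le\eta$. In that case,

$$
\Big\|\sum_i(\tau-y_i)x_ix_i^T\Big\|\le\Big\|\sum_i\psi_ix_ix_i^T\Big\|+\Big\|\sum_i1(|\varepsilon_i|\le\eta)x_ix_i^T\Big\|.
$$

By (T2), the right side is at most $2\eta+P(|\varepsilon_1|\le\eta)$ outside a negligible event. For small $\eta$, Lemma 2 thus shows that $\mathcal B^c$ is negligible.

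The conditional density of $\hat b$ decays exponentially, so we may integrate by parts. First, $E\{\nabla\mathcal U(\hat b)\mid S,y\}=0$. On $\mathcal B$, this gives $E(\hat b\mid S,y)=-J^{-1}E\{r(\hat b)\mid S,y\}$. Lemma 2 gives $E|r(\hat b)|^2\le Cp\lambda$, which proves the first bound.

For the second bound, define $V(b)=J^{-1}\sum_ix_i(x_i^Tb)^2$ on $\mathcal B$. Then

$$
\sum_i\mu_i^3=V(\hat b)^T\{\nabla\mathcal U(\hat b)-r(\hat b)\},\qquad\operatorname{div}V(\hat b)=2(X^Tj)^T\hat b,
$$

where $j_i=x_i^TJ^{-1}x_i\le Ch_i$. The vector $j$ is determined by $(S,y)$, and $|X^Tj|\le C\sqrt{p\lambda}$. Also $|V(\hat b)|\le C\|\mu\|_4^2$. Integration by parts yields

$$
\Big|E\Big(\sum_i\mu_i^3;\mathcal B\Big)\Big|\le C\sqrt{p\lambda}\,E|E(\hat b\mid S,y)|+CE\{\|\mu\|_4^2|r(\hat b)|\}\le Cp\lambda.\qquad\square
$$

**Proof of Theorem 2.1.** In Steps 1–4 we assume that $F$ is regular.

*Step 1: varying one observation.* Fix all errors except $\varepsilon_i$, and write $E_i$ for the conditional expectation. Use the perturbation $e(\theta)$ from Lemma 1. For $x_i\ne0$, let $\varphi(x)$ be the minimum of

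$$
\sum_{j\ne i}\rho_\tau(\varepsilon_j-x_j^Tb)-e(\theta)^Tb
$$

subject to $x_i^Tb=x$. The function $\varphi$ is convex, and $\mu_i$ minimizes $\varphi(x)+\rho_\tau(\varepsilon_i-x)$. Let $A\le B$ be the possibly infinite points at which its right derivative first reaches $\tau-1$ and $\tau$. Almost surely,

$$
\mu_i=\min\{\max(\varepsilon_i,A),B\},\qquad i\in S\iff A<\varepsilon_i<B.
$$

If $x_i=0$, these formulas hold with $A=B=0$.

If $B>\eta$, then $\mu_i>\eta$ whenever $\varepsilon_i>\eta$. The analogous statement holds if $A<-\eta$. Since $A$ and $B$ are independent of $\varepsilon_i$, Lemma 2 shows that $\mathcal D_i=\{-\eta\le A\le B\le\eta\}$ has a negligible complement. All conditional calculations below are made on $\mathcal D_i$.

Put $d_i=B-A$ and $m_i=\max(|A|,|B|)$. The density is bounded below on $[-\eta,\eta]$, and both tails have positive mass. Therefore

$$
m_i^k\le C_kE_i|\mu_i|^k,\qquad m_id_i\le4\int_A^B|x|\,dx\le CE_i\{|\mu_i|1(i\in S)\}.
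$$

By (A.1), Lemma 2 and the Cauchy–Schwarz inequality,

$$
\sum_iE(m_id_i+m_i^3;\mathcal D_i)\le C\sqrt{p\lambda}\,E|\hat b|+C\big(E|\hat b|^2\,E\|\mu\|_4^4\big)^{1/2}\le Cp\sqrt\lambda.\tag{A.6}
$$

*Step 2: the mean.* Define

$$
G_i=\rho_\tau(\varepsilon_i)-\rho_\tau(\varepsilon_i-\mu_i),\qquad N_i=(\tau-y_i)\mu_i1(i\notin S),
$$

so that $G=\sum_iG_i$. By Lemma 1(i), $\sum_iN_i=-(X_S^Ta)^T\hat b$. The vectors $X_S^Ta$ and $\sum_{i\in S}x_i$ are determined by $(S,y)$ and have norm at most $\sqrt{p\lambda}$. Lemma 3 therefore gives

$$
\Big|E\sum_iN_i\Big|+\Big|E\sum_{i\in S}\mu_i\Big|+\Big|E\sum_i\mu_i^3\Big|\le Cp\lambda.\tag{A.7}
$$

Let $\bar F=F-\tau$ and $\Phi(x)=\int_0^x\bar F$. Direct integration gives

$$
E_iG_i=\omega d_i-\tau\Phi(B)-(1-\tau)\Phi(A),
$$

$$
E_iN_i=\omega d_i-\tau B\bar F(B)-(1-\tau)A\bar F(A).\tag{A.8}
$$

The quadratic terms cancel in $G_i-N_i/2$, because

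$$
\Phi(x)-x\bar F(x)/2=-f'(0)x^3/12+O(x^4).
$$

Both $\tau B^3+(1-\tau)A^3$ and $E_i\mu_i^3$ are averages of $x^3$ over $[A,B]$. They differ by at most $3\int_A^Bx^2dx\le CE_i\{\mu_i^21(i\in S)\}$. Moreover,

$$
d_i=E_i\frac{1(i\in S)}{f(\mu_i)}=E_i\Big[1(i\in S)\Big\{\frac1{f_0}-\frac{f'(0)}{f_0^2}\mu_i+O(\mu_i^2)\Big\}\Big].
$$

Sum over $i$ and use $|S|=p$. This gives

$$
\begin{aligned}
EG={}&\frac{\omega p}{2f_0}+\frac12E\sum_iN_i-\frac{\omega f'(0)}{2f_0^2}E\sum_{i\in S}\mu_i+\frac{f'(0)}{12}E\sum_i\mu_i^3\\
&+O\Big(E\sum_{i\in S}\mu_i^2+E\|\mu\|_4^4+n^{-1}\Big).
\end{aligned}
$$

Since $\sum_{i\in S}\mu_i^2\le\lambda|\hat b|^2$, Lemma 2 and (A.7) bound every term after the first by $Cp\lambda$. As $EQ=p$, we conclude that

$$
|E(W-Q)|\le Cp\lambda.\tag{A.9}
$$

*Step 3: linearization of the fit.* We have $0\le\mu_i-A\le d_i$ and $E_i\psi_i=0$. Splitting according to $\varepsilon_i>m_i$, $\varepsilon_i<-m_i$ and $|\varepsilon_i|\le m_i$ gives the first relation below. The second is immediate, and the third follows from (A.8):

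$$
\begin{aligned}
E_i(\psi_i\mu_i)&=\omega d_i+O(m_id_i),\\
E_i1(i\in S)&=f_0d_i+O(m_id_i),\\
E_iN_i&=\omega d_i-f_0E_i\mu_i^2+O(m_id_i+m_i^3).
\end{aligned}
$$

Sum these relations and use (A.6) and (A.7). Both $f_0E\psi^T\mu$ and $f_0^2E|\mu|^2$ are then equal to $\omega p+O(p\sqrt\lambda)$. Since $H\mu=\mu$ and $E|H\psi|^2=\omega p$,

$$
E|f_0\mu-H\psi|^2\le Cp\sqrt\lambda.\tag{A.10}
$$

*Step 4: the variance.* As a function of $\varepsilon_i$, the minimum $L(\hat b)$ is convex. Its slope is $\tau-1$ below $A$ and $\tau$ above $B$. Hence $G$ is 1-Lipschitz in $\varepsilon_i$ and constant on each side of $[-m_i,m_i]$. Integrating its derivative shows that the right constant minus the left constant is a number $m_i^*\in[A,B]$. Thus

$$
G=c_i+\psi_im_i^*+O\{m_i1(|\varepsilon_i|\le m_i)\},
$$

where $c_i$ and $m_i^*$ do not depend on $\varepsilon_i$.

Similarly, $\psi^TH\psi/2$ depends on $\varepsilon_i$ only through $\psi_i\sum_{j\ne i}H_{ij}\psi_j+h_i\psi_i^2/2$. Now $\omega(W-Q)/2=f_0G-\psi^TH\psi/2$, $|m_i^*-\mu_i|\le d_i$ and $d_i^2\le2m_id_i$. It follows that

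$$
\operatorname{Var}_i(W-Q)\le C\big[E_i\{f_0\mu_i-(H\psi)_i\}^2+m_id_i+m_i^3+h_i^2\big].
$$

By (T4), (A.6) and (A.10),

$$
\operatorname{Var}(W-Q)\le Cp\sqrt\lambda.\tag{A.11}
$$

Together, (A.9) and (A.11) prove (2.3) for regular $F$, without any exceptional event.

*Step 5: general errors.* Under (C1), the logit of $F$ is $C^3$ near zero and has positive derivative there. Cutting off its nonlinear part gives a regular law $\tilde F$ that agrees with $F$ on some interval $[-\eta_1,\eta_1]$. Couple the two samples so that they agree in this interval and have the same signs outside it.

The vectors $\psi$ are then equal. The two functions $L(b)-L(0)$ agree on $\{\|Xb\|_\infty\le\eta_1\}$. Apply Lemma 2 to $\tilde F$, with $\eta<\eta_1/2$. Outside a negligible event, the two samples have the same $\hat b$ and the same $W$. Taking $\mathcal E=\{\|\mu\|_\infty<\eta_1\}$ completes the proof. $\square$

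**Proof of Theorem 2.2.** Let $H^0$, $W^0$, $Q^0$ and $\lambda^0$ denote the corresponding quantities for the null model. They are zero if $\Theta_0=\{0\}$. Under $H_0$, $T_n=W-W^0$. Rows that are independent in the null design are independent in the full design, and $H^0\preceq H$. Hence $\lambda^0\le\lambda$.

Since $q\le p$, condition (2.4) implies $p\lambda^2\to0$. Applying Theorem 2.1 to both models gives

$$
T_n=\omega^{-1}\psi^T\Pi\psi+o_p(q^{1/2}),
$$

where $\Pi=H-H^0$ is a projection of rank $q$ with $\max_i\Pi_{ii}\le\lambda\to0$.

By passing to subsequences, we may assume that $q$ is constant or $q\to\infty$. In the first case, the Lindeberg theorem gives the limit $\chi_q^2$. In the second case, the diagonal part of the quadratic form has mean $q$ and variance $O(q\lambda)$. The off-diagonal part has variance $2q\{1+o(1)\}$, and its coefficient matrix has operator norm at most one.

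By [4, Theorem 5.2], a quadratic form with zero diagonal in independent, standardized, uniformly bounded variables is asymptotically normal if the squared operator norm of its matrix is of smaller order than its variance. Thus $(T_n-q)/\sqrt{2q}\to N(0,1)$, which is also the limit of the standardized $\chi_q^2$ law. In both cases the limit is continuous, so the convergence is uniform. $\square$

**Proof of Theorem 3.1.** By Step 5 above, we may assume that $F$ is regular. Indeed, when $\|\mu\|_\infty\le\eta$ and $\delta_n\le\eta$, the count involves only errors in $[-\eta_1,\eta_1]$.

By Lemma 1(iii), given $(S,y,\hat b)$, the count is a sum of independent Bernoulli variables with means $\pi_i$, $i\notin S$. If $\|\mu\|_\infty\le\eta$, Taylor's theorem gives, for constants $c_0$ and $c_1$,

$$
\frac{\pi_i}{\delta_n}=
\begin{cases}
\{f_0+f'(0)\delta_n/2\}/(1-\tau)+c_0\mu_i+O(\delta_n^2+\mu_i^2),&y_i=0,\\[2pt]
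\{f_0-f'(0)\delta_n/2\}/\tau+c_1\mu_i+O(\delta_n^2+\mu_i^2),&y_i=1.
\end{cases}
$$

Lemma 1(i) and (C3) give $\sum_{i\notin S}(\tau-y_i)=O(p)$. Also, both $\sum_{i\notin S}(\tau-y_i)\mu_i$ and $\sum_{i\in S}\mu_i$ are $O(\sqrt{p\lambda}\,|\hat b|)$. The conditional mean of $\hat f_0$ is therefore

$$
f_0+O\Big(\delta_n^2+\frac{p+|\hat b|^2+\sqrt{p\lambda}\,|\hat b|+|\sum_i\mu_i|}{n}\Big).
$$

By Lemma 2, $|\hat b|^2=O_p(p)$ and $\sum_i\mu_i=O_p\{\sqrt{n(1+p\lambda)}\}$. Since $p/n\le\lambda$, the error in the conditional mean is $O_p(\delta_n^2+n^{-1/2}+\lambda)$. The conditional variance is $O\{(n\delta_n)^{-1}\}$. This proves the stated rate.

Finally, $p\lambda^2\to0$ implies $p=o(n^{2/3})$, and hence $q^{1/2}(n^{-2/5}+\lambda)\to0$. Since $T_n=O_p(q)$ under $H_0$, replacing $f_0$ by $\hat f_0$ changes $T_n$ by $o_p(q^{1/2})$. $\square$

**Proof of Theorem 4.1.** Here $T_n=W=\sum_{j=1}^pW_j$ and $Q=\sum_{j=1}^pQ_j$, where the pairs $(W_j,Q_j)$ belong to the separate groups and are independent. Within a group,

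$$
W_j=4\Big(\sum_{i=1}^k|\varepsilon_i|-\min_b\sum_{i=1}^k|\varepsilon_i-b|\Big).
$$

The minimum is the sum of the upper $k/2$ order statistics minus the sum of the lower $k/2$. Its expectation is

$$
\sum_{l=1}^{k/2}\frac{k+1-2l}{k+1}=\frac{k^2}{4(k+1)}.
$$

Since $E\sum_i|\varepsilon_i|=k/4$, we obtain $EW_j=k/(k+1)$. Also $EQ_j=1$.

Apply (A.11) and Step 5 to one group, with dimension one and $\lambda=1/k$. Since $W_j$ and $Q_j$ are $O(k)$, the exceptional event is harmless, and $\operatorname{Var}(W_j-Q_j)=O(k^{-1/2})$. Consequently,

$$
T_n=Q-\frac p{k+1}+o_p(p^{1/2}).
$$

The proof of Theorem 2.2 gives $(Q-p)/\sqrt{2p}\to N(0,1)$. The shift vanishes exactly when $p=o(k^2)$, that is, when $p=o(n^{2/3})$. $\square$

**Proof of Proposition 5.1.** For any basis $S$, $\|H_{SS}\|\le\|Z_S\|^2\,\|(Z^TZ)^{-1}\|$.

(i) Let $r$ be the spline order and $d$ the dimension of $V_i$. Rows from one knot interval are supported on the same $rd$ coordinates, so a basis contains at most $rd$ of them. Each coordinate is used by at most $r$ intervals. It follows that $\|Z_S\|^2\le r^2d\max_i|Z_i|^2=O(1)$, which gives $\lambda=O(p/n)$.

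(ii) By [23, Theorem 4.6.1], $Z^TZ\succeq(n/2)\,\mathrm{Id}$ with probability tending to one. The same theorem gives $P\{\|Z_S\|^2>C(p+u)\}\le2e^{-u}$ for each fixed set $S$ of size $p$. Take $u=2p\log(en/p)$ and apply the union bound over the at most $(en/p)^p$ such sets. $\square$
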